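\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{nthm}{Theorem}
\newtheorem*{nlem}{Lemma}
\newtheorem*{nprop}{Proposition}
\newtheorem*{ncor}{Corollary}
\numberwithin{equation}{section}

\newcommand{\tpoint}[1]{\subsubsection{#1}}
\newcommand{\spoint}{\subsubsection{}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
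\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Hecke Symmetrizers and an Ihara Formula for Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a Coxeter group, and let its symmetrizer $P=\sum_{w}u^{\ell(w)}T_w$ act in a finite-dimensional representation of the Hecke algebra or, more generally, of the braid monoid. We show that $\det P$ is the product of factors coming from the finite parabolic subgroups and of a correction factor, which is a zeta function of the straight conjugacy classes of $W$. For an irreducible affine Weyl group of rank $n$, the correction factor is the inverse of a product of $n$ explicit determinants. This proves the conjecture of Kang and McCallum, who treated the case $n=2$. For word hyperbolic $W$ it is an Euler product over all primitive straight classes. These results give an analogue of the Ihara--Bass formula for finite quotients of buildings of arbitrary type.
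\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(W,S)$ be a Coxeter system with $S$ finite, and let $\ell$ be its length function. For $I\subset S$ we write $W_I$ for the subgroup generated by $I$, and we call $I$ \emph{spherical} if $W_I$ is finite.

By a \emph{braid representation} $\pi$ we mean a finite-dimensional complex vector space $V$ with endomorphisms $T_s$, $s\in S$, which satisfy the braid relations. Any finite-dimensional module over a Hecke algebra of $W$, with arbitrary parameters, is an example. Reduced words define operators $T_w$ for $w\in W$. With $u$ a formal variable we put $t_w=u^{\ell(w)}T_w$, so that $t_vt_w=t_{vw}$ whenever $\ell(vw)=\ell(v)+\ell(w)$.

\subsection{The Case of Small Rank}

We begin with the known results which this paper extends.

\tpoint{The symmetrizer}
For $I\subset S$ consider the series
\begin{equation}
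P_I=\sum_{w\in W_I}t_w\ \in\ \End(V)[[u]],\qquad P=P_S.
\end{equation}
We call $P$ the \emph{symmetrizer} of $W$. Gyoja \cite{gyoja} studied it as a generalized Poincar\'e series. For affine $W$, an operator of the same form is at the center of the proof of the Macdonald formula for $p$-adic loop groups \cite{bkp}.

\tpoint{Graphs}
If $W$ is the infinite dihedral group with generators $s,s'$, then $P=(1+t_s)(1-t_{s'}t_s)^{-1}(1+t_{s'})$. Hence
\begin{equation}\label{rank1}
\frac{\det P}{\det P_{\{s\}}\det P_{\{s'\}}}=\frac1{\det(1-t_{ss'})}.
\end{equation}
Take for $V$ the space of functions on the edges of a finite bipartite graph, and for $T_s,T_{s'}$ the adjacency operators through the two kinds of vertices. The right side of \eqref{rank1} is then the Ihara zeta function of the graph. The identity is one form of the determinant formula of Ihara, Hashimoto and Bass \cite{ihara,hashimoto,bass}; see Hoffman \cite{hoffman}.

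\tpoint{The conjecture of Kang and McCallum}\label{km}
An element $w\ne1$ of $W$ is called \emph{straight} if $\ell(w^k)=k\ell(w)$ for all $k\ge1$. Suppose that $W$ is an irreducible affine Weyl group of rank $n$, so that $|S|=n+1$, and set
\begin{equation}
\Alt(\pi,u)=\prod_{I\subset S}(\det P_I)^{(-1)^{|S\setminus I|}}.
\end{equation}
Kang and McCallum \cite{km} proved for $n=2$ that there are straight elements $w_1,\dots,w_n$, independent of the Hecke module $\pi$, such that
\begin{equation}\label{kmconj}
\Alt(\pi,u)=\prod_{i=1}^n\frac1{\det\big(1-u^{\ell(w_i)}T_{w_i}\big)}.
\end{equation}
They conjectured that an identity of this shape holds in every rank. Their proof treats the types $\tilde A_2$, $\tilde C_2$, $\tilde G_2$ one at a time, and we know of no proof for $n\ge3$. Other extensions of Ihara's formula to affine buildings, involving different zeta functions, may be found in \cite{kl,dkm,kamber}.

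\subsection{The General Case}

We shall compute $\det P$ for every Coxeter group, and deduce \eqref{kmconj} from the result.

\tpoint{Notations on straight classes}\label{straight}
A conjugacy class $\cO$ of $W$ is \emph{straight} if it contains a straight element. Marquis \cite[Theorem A]{marquis} has shown that any two straight elements of $\cO$ are connected by a sequence of cyclic shifts of reduced words; the affine case is due to He and Nie \cite{henie}. Therefore $\tr t_w$ is the same for all straight $w\in\cO$, and we denote it by $\tr t_{\cO}$.

For $g\in W$ of infinite order, let $Z(g)$ be its centralizer. Let $W_g$ be the subgroup generated by the reflections which commute with some positive power of $g$. If $g$ lies in a straight class $\cO$, we set
\begin{equation}
N_g=Z(g)/(Z(g)\cap W_g),\qquad e(\cO)=\chi\big(N_g/\la g\ra\big).
\end{equation}
Here $\chi$ is the rational Euler characteristic of a group \cite[Ch.~IX]{brown}; we shall see that it is defined. For instance, $\chi(G)=1/|G|$ for finite $G$, and $\chi(G)=0$ for infinite finitely generated abelian $G$. The \emph{zeta function} of $\pi$ is
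\begin{equation}
\zeta(\pi,u)=\exp\sum_{\cO\text{ straight}}e(\cO)\tr t_{\cO}\ \in\ \C[[u]].
\end{equation}

\tpoint{The determinant formula}\label{main}
For spherical $I$ put $\epsilon_I=\sum_{J}(-1)^{|J\setminus I|}$, where $J$ runs over the spherical subsets containing $I$. Our main result is the following.

\begin{nthm}
For every Coxeter system $(W,S)$ with $S$ finite and every braid representation $\pi$,
\begin{equation}\label{main-eq}
\det P=\zeta(\pi,u)\prod_{I\text{ spherical}}(\det P_I)^{\epsilon_I}.
\end{equation}
Consequently $\zeta(\pi,u)$ is a rational function of $u$, namely
\begin{equation}\label{bass-eq}
\zeta(\pi,u)^{-1}=\det\Big(\sum_{I\text{ spherical}}\epsilon_IP_I^{-1}\Big)\prod_{I\text{ spherical}}(\det P_I)^{\epsilon_I}.
\end{equation}
\end{nthm}

\tpoint{Affine Weyl groups}\label{affine}
Let $W=W_0\ltimes Q^\vee$ be the affine Weyl group of a reduced irreducible root system $\Phi$ with simple roots $\alpha_1,\dots,\alpha_n$. Let $2\rho_i$ be the sum of the positive roots in which $\alpha_i$ occurs, and put $d_i=\la2\rho_i,\alpha_i^\vee\ra$. In \S\ref{aff-proof} we attach to each $i$ a straight element $w_i$ of length $d_i$.

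\begin{nthm}
For every braid representation $\pi$ of $W$,
\[
\Alt(\pi,u)=\zeta(\pi,u)=\prod_{i=1}^n\frac1{\det(1-u^{d_i}T_{w_i})}.
\]
In particular, the conjecture of Kang and McCallum holds in all ranks.
\end{nthm}

The $d_i$ are the Fano indices of the flag varieties of Picard number one. They all equal $n+1$ in type $A_n$, and in type $E_8$ they are $9,11,13,14,17,19,23,29$. In \S\ref{padic} we evaluate $\Alt(\pi,u)$ on the unramified principal series, and we show that it detects temperedness.

\tpoint{Hyperbolic groups}\label{hyperbolic}
Call a straight class \emph{primitive} if it does not contain the $k$-th power of a straight element for any $k\ge2$.

\begin{nthm}
If $W$ is word hyperbolic, then $\zeta(\pi,u)=\prod_w\det(1-t_w)^{-1}$, where $w$ runs over straight representatives of the primitive straight classes.
\end{nthm}

For example, let $W$ be the reflection group of a right-angled pentagon, and let $V=\C$ and $T_s=1$. Then \eqref{bass-eq} gives
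\[
\prod_w(1-u^{\ell(w)})=(1+u)^3(1-3u+u^2)=1-5u^2-5u^3+u^5.
\]

\tpoint{Buildings}
Let $\Gamma$ be a group of type-preserving automorphisms of a locally finite building of type $(W,S)$. Suppose that $\Gamma$ acts freely on the chambers, with finitely many orbits. The adjacency operators on $\Gamma$-invariant functions of a chamber form a braid representation. For straight $w$, the number $\tr T_w$ counts the closed galleries in the quotient whose type is a fixed reduced word for $w$. Such galleries lift to infinite minimal galleries. Thus $\zeta(\pi,u)$ is a generating function for closed geodesic galleries, and \eqref{bass-eq} expresses it through finitely many finite determinants. This is the Ihara--Bass formula for a building of arbitrary type.

\tpoint{The method, and earlier work}
Our argument has some resemblance to the way in which Braverman, Kazhdan and Patnaik \cite[\S7.3]{bkp} handle the symmetrizer of an infinite Weyl group. They expand it in a completed group algebra of $W$, so that the coefficient of each group element can be studied separately. They split off finite parabolic subgroups by means of minimal coset representatives. Finally they compare the outcome with the answer suggested by finite type, and find a correction factor supported on the imaginary coroots.

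Similar steps appear below for $\log P$ (\S\S\ref{sec-matrix}--\ref{sec-proof}). The correction factor is now $\zeta(\pi,u)$, and it is supported on the straight classes. An arbitrary braid representation has no intertwining operators, so the cancellations have to be explained differently than in \cite{bkp}. The new ingredients are an explicit inverse of the symmetrizer on any convex subset of the Davis complex (Proposition \ref{convex}), and the localization which results from it (Proposition \ref{local}).

Several ideas are borrowed. The formula for $P^{-1}$ is a noncommutative form of an identity of Steinberg \cite{steinberg}. Integration against the Euler characteristic goes back to Hadwiger, Viro and Schapira; see \cite{schapira}. The tubes of \S\ref{tubes} are essentially the transversal chambers of \cite{marquis}. The relation between affine straight classes and length zero elements of Levi subgroups is known from \cite{he,henie}. Weighting families of closed orbits by Euler characteristics is familiar from dynamics \cite{fried}. We say nothing new about the finite factors $\det P_I$, for which see \cite{gyoja,zagier,varchenko,dl}.

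\section{Basic Notations on Coxeter Groups}

\subsection{Chambers and the Davis Complex}

\tpoint{Residues}\label{residues}
Elements of $W$ will also be called \emph{chambers}, and $W$ acts on them from the left. A \emph{residue} is a coset $F=CW_I$ with $I$ spherical, and we put $\rk F=|I|$. For a chamber $A$, the residue $F$ contains a unique chamber $E=\pr_F(A)$ nearest to $A$. It satisfies
\begin{equation}\label{gate}
\ell(D^{-1}A)=\ell(D^{-1}E)+\ell(E^{-1}A)\quad\text{for all }D\in F.
\end{equation}
Let $\Des(D,A)$ be the set of $s\in S$ such that $Ds$ is nearer to $A$ than $D$ is. This set is spherical, and it is empty only for $D=A$. We have $D=\pr_{DW_J}(A)$ if and only if $J\cap\Des(D,A)=\emptyset$.

\tpoint{The Davis complex}\label{davis}
Let $X$ be the Davis complex of $W$ with the Moussong metric \cite[Ch.~5, 7, 12]{davis}. It is a proper CAT(0) space on which $W$ acts properly by isometries, with a compact strict fundamental domain $K$. We identify a chamber $C$ with the subset $CK$ of $X$, and we put $C_s=C\cap Cs$. The following facts are standard.
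\begin{enumerate}
\item[\textbf{D1}] The chambers containing a point $p$ form a residue $R_p$, on which the stabilizer of $p$ acts simply transitively. For a residue $F=CW_I$, the \emph{face} $|F|=\bigcap_{D\in F}D=C\cap\bigcap_{s\in I}C_s$ is not empty.
\item[\textbf{D2}] The fixed set of a reflection, called a \emph{wall}, bounds two closed convex half-spaces. A chamber is the intersection of the closed half-spaces containing it. The number of walls separating $C$ from $D$ is $\ell(C^{-1}D)$.
\item[\textbf{D3}] A geodesic with an interior point on a wall either lies in the wall, or meets it only at that point and crosses it there. (A wall $H$ has a neighborhood isometric to $H\times(-\varepsilon,\varepsilon)$.)
\item[\textbf{D4}] The chamber $\pr_{R_p}(A)$ is the unique chamber of $R_p$ which no wall through $p$ separates from $A$. Hence the walls separating it from $A$ are those for which $p$ lies strictly on the side opposite to $A$.
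\end{enumerate}

\tpoint{Displacement}\label{displacement}
For $g\in W$, the function $\phi_g(p)=d(p,gp)$ is convex and attains its minimum on a closed convex set $\Min(g)$ \cite[Ch.~II.6]{bh}. If $g$ has finite order, this is the fixed set of $g$. Otherwise $\Min(g)$ is the union of the axes of $g$, and it splits as $Y_g\times\R$. We scale the second coordinate so that $g(y,r)=(y,r+1)$. The group $Z(g)$ preserves the splitting and acts on $\R$ by translations.

\begin{nlem}
If $p\notin\Min(g)$, then $\phi_g<\phi_g(p)$ at all points other than $p$ of the first half of the segment $[p,gp]$. The same holds for $[p,g^{-1}p]$.
\end{nlem}

\begin{proof}
Let $m$ be the midpoint of $[p,gp]$. Then $d(m,gm)\le d(m,gp)+d(gp,gm)=\phi_g(p)$. In case of equality the segments $g^k[p,gp]$ would form a local geodesic, hence an axis, and $p$ would lie in $\Min(g)$. So $\phi_g(m)<\phi_g(p)$, and we conclude by convexity. For the last statement use $\phi_g=\phi_{g^{-1}}$.
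\end{proof}

\subsection{Elements of Infinite Order}\label{tubes}

In this part $g$ has infinite order and $Z=Z(g)$.

\tpoint{Tubes}
Let $\cH_g$ be the set of walls whose orbit under $\la g\ra$ is finite. Each element of $W_g$ commutes with a positive power of $g$, so $\cH_g$ is the set of walls of all the reflections in $W_g$. These walls divide the chambers into classes, which we call \emph{tubes}. The group $W_g$ permutes the tubes simply transitively \cite{dyer}. We identify a tube with the union of its chambers. By \textbf{D4} this union is an intersection of closed half-spaces, so it is closed and convex. A tube $\cT$ is \emph{stable} if $g\cT=\cT$.

Consider an axis of $g$ and a wall $H$. If $H\in\cH_g$, the distance to $H$ is convex and periodic along the axis, hence constant. So the axis lies in $H$ or strictly on one side of it. If $H\notin\cH_g$, then $H$ does not contain the axis, because only finitely many walls pass through a point. By \textbf{D3} it then misses the axis or crosses it once.

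Let $z\in\Min(g)$, and let $z^+$ and $z^-$ be points of its axis slightly after and slightly before $z$. A tube $\cT$ which contains $z$ contains the whole axis. All walls through $z^\pm$ belong to $\cH_g$, so $\cT$ has exactly one chamber containing $z^\pm$. We denote it by $C^\pm(z,\cT)$.

\spoint\label{axis}
The chambers just defined have the following description.

\begin{nlem}
Let $z\in\Min(g)$ and $C\in R_z$. Then $C=\pr_{R_z}(g^{\pm1}C)$ if and only if $C=C^\pm(z,\cT)$ for a stable tube $\cT$ containing $z$. In this case $C^{-1}gC$ is straight.
\end{nlem}

\begin{proof}
By symmetry we may take the upper sign. By \textbf{D4}, the condition says that no wall through $z$ separates $C$ from $gC$. The chamber $gC$ contains $gz$. So for the walls crossing the axis at $z$, the condition means that $z^+\in C$. For the walls containing the axis, it means that $C$ and $gC$ lie in the same tube, since the other walls of $\cH_g$ cannot separate two chambers which meet the axis. This proves the equivalence.

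If $C^{-1}gC$ were not straight, the sequence $(g^kC)_{k\in\Z}$ would change sides twice for some wall $H$. Say that two consecutive changes occur from $g^aC$ to $g^{a+1}C$ and from $g^bC$ to $g^{b+1}C$, with $a<b$. Then $g^az$ and $g^{b+1}z$ lie in one closed half-space of $H$. The point $g^bz$ lies in the other one, and it is not on $H$ by our condition. This contradicts \textbf{D2}.
\end{proof}

\spoint\label{stable}
We can now interpret the group $N_g$ of \S\ref{straight}.

\begin{nlem}
\begin{enumerate}
\item A stable tube exists if and only if the class of $g$ is straight.
\item The group $Z$ permutes the stable tubes transitively. The stabilizer $N$ in $Z$ of a stable tube $\cT$ is isomorphic to $N_g$.
\item We have $\cT\cap\Min(g)=Y\times\R$ with $Y$ nonempty, closed and convex. The group $N/\la g\ra$ acts properly and cocompactly on $Y$.
\item The group $N$ is torsion-free, and $N/\la g\ra$ has a torsion-free subgroup of finite index.
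\end{enumerate}
\end{nlem}

\begin{proof}
The projection onto a stable tube commutes with $g$ and does not increase distances. So a stable tube meets $\Min(g)$, and the class of $g$ is then straight by Lemma \ref{axis}. Conversely, let $C^{-1}gC$ be straight. If a wall $H$ with $g^kH=H$, $k\ge1$, separated $C$ from $gC$, it would also separate $g^kC$ from $g^{k+1}C$, which is impossible. Hence the tube of $C$ is stable. This proves (1).

Suppose that $\cT$ and $h\cT$ are stable, with $h\in W_g$. Then $h^{-1}ghg^{-1}$ lies in $W_g$ and preserves $\cT$, so it is trivial. Thus $Z\cap W_g$ acts simply transitively on the stable tubes, and $Z=(Z\cap W_g)\rtimes N$. This proves (2).

We have seen that $\cT\cap\Min(g)$ is a nonempty convex union of axes. If $C$ meets $\Min(g)$, then $C^{-1}gC$ belongs to a fixed finite set, by properness. So such chambers form finitely many $Z$-orbits, and those in $\cT$ form finitely many $N$-orbits. Hence $N$ acts properly and cocompactly on $Y\times\R$, and (3) follows.

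An element of finite order in $N$ fixes some $z\in Y\times\R$. It commutes with $g$, so it fixes the axis of $z$ pointwise. It therefore preserves the chamber $C^+(z,\cT)$, and is trivial. Finally, $N$ is finitely generated, and its action on $\R$ is a homomorphism $N\to\R$ which does not kill $g$. So some homomorphism $N\to\Z$ does not kill $g$. Its kernel embeds in $N/\la g\ra$ with finite index.
\end{proof}

\section{Generalities on Euler Integration}

In this section $Y$ is an arbitrary proper CAT(0) space. Functions may take values in any complex vector space.

\subsection{Integration of Compactly Supported Functions}

\spoint\label{euler}
Let $\cF(Y)$ be the span of the indicator functions $\one_\Omega$ of the nonempty compact convex sets $\Omega\subset Y$. The scalar functions in $\cF(Y)$ form an algebra.

\begin{nlem}
There is a unique linear map $f\mapsto\int f$ on $\cF(Y)$ such that $\int\one_\Omega=1$ for all such $\Omega$.
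\end{nlem}

\begin{proof}
Suppose that $\sum_{i=1}^mc_i\one_{\Omega_i}=0$. We must show that $\sum c_i=0$. For a nonempty set $J$ of indices put $\Omega_J=\bigcap_{i\in J}\Omega_i$, and let $a_J$ be the sum of $(-1)^{|J'\setminus J|}$ over all $J'\supset J$ with $\Omega_{J'}\ne\emptyset$. M\"obius inversion gives $\sum_{J\ni i}a_J=1$, whence
\[
\sum_ic_i=\sum_Ja_J\sum_{i\in J}c_i.
\]
If some point lies in $\Omega_i$ exactly for $i\in J$, the inner sum vanishes. If not, then $\Omega_J$ is covered by the sets $\Omega_J\cap\Omega_j$ with $j\notin J$. Nonempty convex sets are contractible. So, by the Mayer--Vietoris sequence in \v Cech cohomology, either $\Omega_J$ is empty or the nerve of this cover has Euler characteristic one. In both cases $a_J=0$.
\end{proof}

\spoint\label{fubini}
The projection $Y\times\R\to Y$ sends compact convex sets to compact convex sets, and its fibers on them are intervals. Hence integration along $\R$ maps $\cF(Y\times\R)$ to $\cF(Y)$ and preserves the integral.

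\subsection{Integration over Quotients}

\spoint
Let a discrete group $\Gamma$ act properly on $Y$ by isometries. For $f_0\in\cF(Y)$ put $\Av_\Gamma f_0=\sum_{\gamma\in\Gamma}\gamma f_0$. If $f=\Av_\Gamma f_0$, we define
\begin{equation}
\int_{\Gamma\backslash Y}f=\int f_0.
\end{equation}
To see that this depends only on $f$, take a closed ball $B$ containing the support of $f_0$. Let $\theta$ be equal to $1/\Av_\Gamma\one_B$ on $B$ and to zero elsewhere. Then $\theta\in\cF(Y)$, and $\Av_\Gamma\theta=1$ on $\Gamma B$. Therefore $\int f_0=\sum_\gamma\int f_0\cdot\gamma\theta=\int\theta f$.

Conversely, let $f$ be an invariant function supported in $\Gamma B$ such that $\one_Bf\in\cF(Y)$. Then $f=\Av_\Gamma(\theta f)$, so the integral of $f$ over $\Gamma\backslash Y$ is defined.

\spoint\label{groupchi}
We shall need one integral explicitly.

\begin{nlem}
Suppose that the action is cocompact and that $\Gamma$ has a torsion-free subgroup of finite index. Then $\int_{\Gamma\backslash Y}1=\chi(\Gamma)$.
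\end{nlem}

\begin{proof}
Passing to a subgroup of index $k$ multiplies both sides by $k$, so we may assume that $\Gamma$ is torsion-free. Cover $Y$ by the translates of a large closed ball. The nerve of this cover is a contractible complex on which $\Gamma$ acts freely with finitely many orbits of simplices. For a simplex $\sigma$, let $\Omega_\sigma$ be the corresponding intersection of balls. Then $1=\sum_\sigma(-1)^{\dim\sigma}\one_{\Omega_\sigma}$. So the integral is the Euler characteristic of the quotient of the nerve, which is $\chi(\Gamma)$.
\end{proof}

\section{The Symmetrizer as a Matrix on Chambers}\label{sec-matrix}

\subsection{Parabolic Factorization}

\tpoint{A completed algebra}
Let $\cM$ be the algebra of matrices $\sA$, with rows and columns indexed by the chambers, whose entries satisfy
\[
\sA(C,D)\in u^{\ell(C^{-1}D)}\End(V)[[u]].
\]
Products converge $u$-adically. The $W$-invariant matrices form a completed group algebra of $W$, and $\sA\mapsto\sum_w\sA(1,w)$ is a homomorphism from it to $\End(V)[[u]]$. The symmetrizer is the image of the matrix
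\begin{equation}
\sP(C,D)=t_{C^{-1}D}.
\end{equation}
Since $\sP\equiv1$ modulo $u$, the matrices $\sP^{-1}$ and $\log\sP$ are defined. For a residue $F$, let $\sP_F$ be the restriction of $\sP$ to $F\times F$. We extend $\sP_F$ and its inverse $\sP_F^{-1}$ by zero.

\spoint\label{factor}
Let $A$ be a chamber and $E=\pr_F(A)$. By \eqref{gate} we have $\sP(D,A)=\sP(D,E)\sP(E,A)$ and $\sP(A,D)=\sP(A,E)\sP(E,D)$ for all $D\in F$. This is the factorization of the symmetrizer along minimal coset representatives. It can be rewritten as
\begin{equation}\label{factor-eq}
(\sP_F^{-1}\sP)(D,A)=\delta_{D,E}\,\sP(D,A),\qquad(\sP\,\sP_F^{-1})(A,D)=\delta_{D,E}\,\sP(A,D).
\end{equation}
For each residue $F$ we define a matrix supported on $F\times F$ by
\begin{equation}
\Pi_F=\sum_{G\subset F}(-1)^{\rk F-\rk G}\,\sP_G^{-1},
\end{equation}
where $G$ runs over the residues contained in $F$. The residues between a chamber and $F$ form a Boolean lattice. So M\"obius inversion, applied to each row, gives
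\begin{equation}\label{moebius}
\sP_F^{-1}=\sum_{G\subset F}\Pi_G.
\end{equation}

\begin{nlem}
Let $F=DW_I$ be a residue. If $I\subset\Des(D,A)$, then
\[
(\Pi_F\sP)(D,A)=(-1)^{|I|}\sP(D,A),\qquad(\sP\,\Pi_F)(A,D)=(-1)^{|I|}\sP(A,D).
\]
Otherwise both entries vanish. Moreover $\sP^{-1}=\sum_F\Pi_F$.
\end{nlem}

\begin{proof}
By \eqref{factor-eq} and \S\ref{residues}, the two entries are obtained from $\sP(D,A)$ and $\sP(A,D)$ by multiplying by $\sum_J(-1)^{|I\setminus J|}$, where $J$ runs over the subsets of $I\setminus\Des(D,A)$. This gives the first assertions. The last one follows by summing over $I$, since $\Des(D,A)$ is spherical and is empty only for $D=A$.
\end{proof}

Taking images in $\End(V)[[u]]$, we obtain
\begin{equation}\label{steinberg}
P^{-1}=\sum_{I\text{ spherical}}\epsilon_IP_I^{-1}.
\end{equation}
Thus \eqref{bass-eq} follows from \eqref{main-eq}.

\subsection{Inversion on Convex Sets}

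\spoint\label{convex}
For a compact convex set $\Omega\subset X$, let $\sQ_\Omega$ be the sum of the matrices $\Pi_F$ over the residues $F$ whose face meets $\Omega$. By \eqref{moebius} we have $\sQ_{\{p\}}=\sP_{R_p}^{-1}$.

\begin{nprop}
If the chamber $A$ meets $\Omega$, then for all chambers $D$,
\[
(\sQ_\Omega\sP)(D,A)=\delta_{D,A}=(\sP\,\sQ_\Omega)(A,D).
\]
\end{nprop}

\begin{proof}
By Lemma \ref{factor}, the two entries equal $n(D)\sP(D,A)$ and $n(D)\sP(A,D)$. Here $n(D)$ is the sum of $(-1)^{|I|}$ over those $I\subset\Des(D,A)$ for which $|DW_I|$ meets $\Omega$. Put
\[
D^\flat=D\setminus\bigcup_{s\in\Des(D,A)}D_s=\{p\in X:\ \pr_{R_p}(A)=D\}.
\]
By inclusion and exclusion, $n(D)=\int\one_{\Omega\cap D^\flat}$.

Write $D\le D'$ if every wall separating $D$ from $A$ also separates $D'$ from $A$. This is a partial order with finite lower sets and least element $A$. By \textbf{D4}, the disjoint union of the sets $D^\flat$ with $D\le D'$ is the intersection of all closed half-spaces containing both $A$ and $D'$. Its intersection with $\Omega$ is compact and convex, and it is not empty because $A$ meets $\Omega$. Hence $\sum_{D\le D'}n(D)=1$ for every $D'$. Induction along the order gives $n(D)=\delta_{D,A}$.
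\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-proof}

The argument has four parts.
\begin{description}
\item[Step 1: Disassembly] We split $\log\det P$ according to the conjugacy classes of $W$, and write the piece belonging to $g$ as an Euler integral over $Z(g)\backslash X$.
\item[Step 2: Localization] We show that the integrand vanishes outside $\Min(g)$.
\item[Step 3: The Correction Factor] We compute the integral when $g$ has infinite order.
\item[Step 4: Reassembly] We add up the classes of finite order, which produce the finite parabolic factors.
\end{description}

\subsection{Step 1: Disassembly}

\tpoint{Twisted traces}
Fix $g\in W$ and write $Z=Z(g)$. For a $Z$-invariant matrix $\sA\in\cM$ put
\begin{equation}
\Tr_g\sA=\sum_{C\in Z\backslash W}\tr\sA(C,gC).
\end{equation}
The sum converges, because $C\mapsto C^{-1}gC$ is a bijection from $Z\backslash W$ to the class of $g$. For $Z$-invariant $\sA$ and $\sB$ we have $\Tr_g(\sA\sB)=\Tr_g(\sB\sA)$. Indeed, the left side is the sum over the $Z$-orbits of pairs $(C,D)$ of
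\[
\tr\sA(C,D)\sB(D,gC)=\tr\sB(D,gC)\sA(gC,gD).
\]
Since $\log\det P=\tr\log P=\sum_w\tr(\log\sP)(1,w)$, we obtain
\begin{equation}\label{disassembly}
\log\det P=\sum_g\Tr_g\log\sP,
\end{equation}
where $g$ runs over representatives of the conjugacy classes.

\tpoint{A derivation}
We attach to $g$ a derivation $\partial$ of $\cM$ which commutes with $Z$. If $g$ has finite order, we take $\partial=u\,d/du$. If $g$ has infinite order, fix a point $o\in K$, and let $\beta(C)\in\R$ be the second coordinate of the projection of $Co$ to $\Min(g)=Y_g\times\R$. An element of $Z$ changes $\beta$ by a constant, and $\beta(gC)=\beta(C)+1$. In this case we put
\[
(\partial\sA)(C,D)=(\beta(D)-\beta(C))\,\sA(C,D).
\]

Set $L_g=\Tr_g(\sP^{-1}\partial\sP)$. Expanding the logarithm and using the trace property, we find $L_g=\Tr_g(\partial\log\sP)$. Therefore
\begin{equation}\label{Lg}
L_g=\begin{cases}u\frac{d}{du}\Tr_g\log\sP&\text{if $g$ has finite order,}\\ \Tr_g\log\sP&\text{if $g$ has infinite order.}\end{cases}
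\end{equation}

\tpoint{An Euler integral}\label{integral}
For a finitely supported matrix $\sA\in\cM$ define
\begin{equation}
\tau_g(\sA)=\sum_{C,D}\tr\big(\sA(C,D)\,\partial\sP(D,gC)\big).
\end{equation}
For a residue $F$, let $m(F)$ be the set of points of $|F|$ at which the restriction of $\phi_g$ to $|F|$ is minimal. It is nonempty, compact and convex. For $p\in X$ put
\begin{equation}
\sE_p=\sum_{F:\ p\in m(F)}\Pi_F.
\end{equation}
Only residues contained in $R_p$ occur in this sum. If $p\in\Min(g)$ they all occur, so that $\sE_p=\sP_{R_p}^{-1}$.

From now on, identities involving integrals are understood modulo an arbitrary power of $u$.

\begin{nprop}
We have $L_g=\int_{Z\backslash X}\tau_g(\sE_p)$, the variable of integration being $p$.
\end{nprop}

\begin{proof}
Let $Z_F$ be the stabilizer of $F$ in $Z$, which is finite. Since $Z$ acts freely on the chambers, Lemma \ref{factor} gives
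\[
L_g=\sum_{F\bmod Z}\frac{\tau_g(\Pi_F)}{|Z_F|}.
\]
Modulo a power of $u$ this sum is finite, since the terms of $\tau_g$ indexed by $C$ are divisible by $u^{\ell(C^{-1}gC)}$. So $L_g$ is the integral of the function $\sum_{F\bmod Z}|Z_F|^{-1}\tau_g(\Pi_F)\one_{m(F)}$. Applying $\Av_Z$ to this function gives $p\mapsto\tau_g(\sE_p)$.
\end{proof}

\subsection{Step 2: Localization}

\spoint\label{local}
All the cancellation in \eqref{disassembly} comes from the following statement.

\begin{nprop}
If $p\notin\Min(g)$, then $\tau_g(\sE_p)=0$.
\end{nprop}

\begin{proof}
Write $R=R_p$. Call a chamber of $R$ \emph{descending} if it contains a point at which $\phi_g<\phi_g(p)$.

\emph{(a) For descending $A$, the column $A$ of $\sE_p\sP_R$ and the row $A$ of $\sP_R\sE_p$ vanish.} Choose a closed ball $B$ around $p$ so small that every face meeting $B$ contains $p$. For $\varepsilon>0$ consider the compact convex set
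\[
\Omega=\{x\in B:\ \phi_g(x)\le\phi_g(p)-\varepsilon\}.
\]
If $F\subset R$ and $p\notin m(F)$, then by convexity $|F|$ contains points of $B$ at which $\phi_g<\phi_g(p)$. So for small $\varepsilon$, the faces meeting $\Omega$ are exactly those $|F|$ with $F\subset R$ and $p\notin m(F)$. Thus $\sE_p=\sQ_{\{p\}}-\sQ_\Omega$. A descending chamber meets both $\{p\}$ and $\Omega$, and (a) follows from Proposition \ref{convex}.

\emph{(b) For $C\in R$, the chambers $\pr_R(gC)$ and $\pr_R(g^{-1}C)$ are descending.} By \textbf{D4}, the chamber $E=\pr_R(gC)$ lies on the same side as $gC$ of each wall through $p$. Since $gp\in gC$, it follows from \textbf{D2} that $E$ contains an initial part of $[p,gp]$. Now apply Lemma \ref{displacement}. The argument for $g^{-1}$ is the same.

\emph{(c) Conclusion.} Let $\sB$ be the restriction of $\sP$ to $R\times gR$, and put $\sY=\sP_R^{-1}\sB\,\sP_{gR}^{-1}$. By \eqref{factor-eq} and (b), the nonzero rows of $\sY$ are indexed by descending chambers, and its nonzero columns by $g$-translates of descending chambers. The same is true of $\partial\sY$. From $\sB=\sP_R\sY\sP_{gR}$ we get
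\[
\partial\sB=(\partial\sP_R)\,\sY\,\sP_{gR}+\sP_R\,(\partial\sY)\,\sP_{gR}+\sP_R\,\sY\,(\partial\sP_{gR}).
\]
Let $\sE_p'$ be the translate of $\sE_p$ by $g$. Then
\[
\tau_g(\sE_p)=\sum_{C\in R}\tr(\sE_p\,\partial\sB)(C,gC)=\sum_{D\in R}\tr(\partial\sB\,\sE_p')(D,gD),
\]
and the second equality holds for each of the three terms of $\partial\sB$ separately. By (a), left multiplication by $\sE_p$ kills the second and third terms, and right multiplication by $\sE_p'$ kills the first.
\end{proof}

\spoint
Combining this with Proposition \ref{integral}, we arrive at
\begin{equation}\label{localized}
L_g=\int_{Z\backslash X}\one_{\Min(g)}(p)\ \tau_g\big(\sP_{R_p}^{-1}\big).
\end{equation}

\subsection{Step 3: The Correction Factor}

\spoint\label{infinite}
The classes of infinite order are accounted for by the next result.

\begin{nprop}
Let $g$ have infinite order, and let $\cO$ be its class. Then $\Tr_g\log\sP=e(\cO)\tr t_\cO$ if $\cO$ is straight, and $\Tr_g\log\sP=0$ otherwise.
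\end{nprop}

\begin{proof}
Let $z\in\Min(g)$ and $R=R_z$. By the definition of $\partial$,
\[
\tau_g(\sP_R^{-1})=\sum_{C,D\in R}\big(\beta(C)+1-\beta(D)\big)\tr\big(\sP_R^{-1}(C,D)\,\sP(D,gC)\big).
\]
In the terms containing $\beta(C)+1$ we sum first over $D$. In those containing $\beta(D)$ we write $\sP(D,gC)=\sP(g^{-1}D,C)$ and sum first over $C$. By \eqref{factor-eq}, the result is
\[
\sum_{C=\pr_R(gC)}(\beta(C)+1)\tr t_{C^{-1}gC}\ -\sum_{D=\pr_R(g^{-1}D)}\beta(D)\tr t_{D^{-1}gD}.
\]
If $\cO$ is not straight, both sums are empty by Lemma \ref{axis}, and we are done by \eqref{Lg} and \eqref{localized}.

Suppose that $\cO$ is straight. The same lemma gives
\[
\tau_g(\sP_{R_z}^{-1})=\tr t_\cO\sum_{\cT}h_\cT(z),
\]
where $\cT$ runs over the stable tubes, and $h_\cT$ is the function supported on $\cT\cap\Min(g)$ with values
\[
h_\cT(z)=1+\beta(C^+(z,\cT))-\beta(C^-(z,\cT)).
\]
By Lemma \ref{axis} again, $h_\cT(z)$ depends only on the residue $R_z$ for $z\in\cT\cap\Min(g)$. So the product of $h_\cT$ with the indicator function of a ball lies in $\cF(X)$.

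Fix a stable tube $\cT$, and let $N$ and $Y$ be as in Lemma \ref{stable}. Since $Z$ is transitive on the stable tubes, \eqref{localized} becomes
\[
L_g=\tr t_\cO\int_{N\backslash(Y\times\R)}h_\cT.
\]
We integrate first along the axes, using \S\ref{fubini}. For $y\in Y$, consider the integral of $h_\cT$ over the period $\{y\}\times[0,1)$. The constant $1$ contributes zero, as a half-open interval has Euler characteristic zero. The difference $\beta(C^+)-\beta(C^-)$ is supported at the finitely many points where the axis crosses a wall. Its values telescope to $\beta(gC)-\beta(C)=1$. Therefore
\[
\int_{N\backslash(Y\times\R)}h_\cT=\int_{(N/\la g\ra)\backslash Y}1=\chi(N/\la g\ra)=e(\cO)
\]
by Lemmas \ref{stable} and \ref{groupchi}. We conclude by \eqref{Lg}.
\end{proof}

\subsection{Step 4: Reassembly}

\spoint
There are finitely many classes of finite order, and for all of them $\partial=u\,d/du$. Adding the formulas \eqref{localized} for these classes, we obtain
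\[
\sum_{g\text{ of finite order}}L_g=\int_{W\backslash X}f,\qquad f(p)=\sum_{h\in W:\ hp=p}\tau_h\big(\sP_{R_p}^{-1}\big).
\]
Here the first sum is over representatives of the classes. For $p\in K$ write $R_p=W_{I(p)}$. Then, with $I=I(p)$,
\[
f(p)=\sum_{h,C\in W_I}\tr\big(\sP_{W_I}^{-1}\,\partial\sP_{W_I}\big)(C,hC)=|W_I|\,\tr(P_I^{-1}\partial P_I)=|W_I|\ \partial\log\det P_I.
\]
So $f$ is obtained by applying $\Av_W$ to the function which equals $\partial\log\det P_{I(p)}$ on $K$ and vanishes elsewhere. By inclusion and exclusion among the faces $|W_J|$, the indicator function of $\{p\in K:I(p)=I\}$ has integral $\epsilon_I$. Hence
\[
\sum_{g\text{ of finite order}}L_g=\sum_{I\text{ spherical}}\epsilon_I\,\partial\log\det P_I.
\]
All the logarithms in question have constant term zero. So by \eqref{Lg} the classes of finite order contribute $\sum_I\epsilon_I\log\det P_I$ to \eqref{disassembly}. By Proposition \ref{infinite} the remaining classes contribute $\log\zeta(\pi,u)$. This proves \eqref{main-eq}, and with it Theorem \ref{main}. \qed

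\section{The Affine and Hyperbolic Cases}

\subsection{Proof of Theorem \ref{affine}}\label{aff-proof}

\spoint
For irreducible affine $W$, the spherical subsets are the proper subsets of $S$. So $\epsilon_I=-(-1)^{|S\setminus I|}$, and \eqref{main-eq} reads $\Alt(\pi,u)=\zeta(\pi,u)$. It remains to find the classes with $e(\cO)\ne0$.

\spoint
Write $x_\lambda$ for the translation by $\lambda\in Q^\vee$. If $g$ has infinite order, then $g^m=x_{m\nu}$ for some $m\ge1$ and some vector $\nu\ne0$, the \emph{Newton vector} of $g$. After conjugating $g$ we may assume that $\nu$ is dominant. Let $J=\{j:\la\alpha_j,\nu\ra=0\}$, and let $\Phi_J$, $W_{0,J}$ and $Q_J^\vee$ be the corresponding root system, Weyl group and coroot lattice. An affine reflection commutes with a nonzero translation along $\nu$ exactly when its root lies in $\Phi_J$. Thus
\[
W_g=W_{0,J}\ltimes Q_J^\vee,\qquad Z(g)\subset W_{0,J}\ltimes Q^\vee.
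\]
In the usual Euclidean realization of $W$, a tube is the product of an alcove of $\Phi_J$ with the orthogonal complement $\Phi_J^\perp$. Fix one tube, and let $N_J$ be its stabilizer in $W_{0,J}\ltimes Q^\vee$. This is a complement to $W_g$, so
\[
N_J\cong Q^\vee/Q_J^\vee\cong\Z^{\,n-|J|}.
\]

If the class $\cO$ of $g$ is straight, then by Lemma \ref{stable} we may conjugate by an element of $W_g$ and assume that $g\in N_J$. As $N_J$ is abelian, we get $N_g\cong N_J$. Hence $e(\cO)=0$ unless $|J|=n-1$.

\spoint\label{wi}
Let $J=\{1,\dots,n\}\setminus\{i\}$, and let $\gamma_i$ be the generator of $N_J$ which corresponds to $\alpha_i^\vee$. A translation preserves the tube exactly when it is along $\Phi_J^\perp$. So the Newton vector $\nu_i$ of $\gamma_i$ is the orthogonal projection of $\alpha_i^\vee$ to this line. It is a positive multiple of the $i$-th fundamental coweight.

The element $\gamma_i$ has a stable tube, so it is conjugate to a straight element. We choose one and call it $w_i$. For a suitable $m\geq 1$, the element $w_i^m$ is a translation by a vector in $W_0(m\nu_i)$. Its length is $\la2\rho,m\nu_i\ra$, where $2\rho$ is the sum of the positive roots. The roots of $\Phi_J$ vanish on $\nu_i$, and $2\rho_i$ vanishes on $Q_J^\vee$. Therefore
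\[
\ell(w_i)=\la2\rho,\nu_i\ra=\la2\rho_i,\nu_i\ra=\la2\rho_i,\alpha_i^\vee\ra=d_i.
\]

We have shown that the straight classes with $e(\cO)\neq0$ are those of the elements $\gamma_i^k$ with $1\le i\le n$ and $k\ge1$. They are distinct, because their dominant Newton vectors $k\nu_i$ are distinct. The class of $\gamma_i^k$ contains the straight element $w_i^k$, and it has $e(\cO)=\chi(\Z/k\Z)=1/k$. Hence
\[
\log\zeta(\pi,u)=\sum_{i=1}^n\sum_{k\ge1}\frac{\tr(t_{w_i}^k)}{k}=-\sum_{i=1}^n\log\det(1-u^{d_i}T_{w_i}).
\]
This proves Theorem \ref{affine}. \qed

\subsection{Representations of $p$-adic Groups}\label{padic}

\spoint
Let $H_q$ be the Hecke algebra of the affine Weyl group $W$, with relations $(T_s-q)(T_s+1)=0$ and $q>0$. When $q$ is a prime power, this is the Iwahori--Hecke algebra of a split simply connected $p$-adic group. We recall some standard facts \cite{lusztig}. The elements $\theta_\lambda=q^{-\ell(x_\lambda)/2}T_{x_\lambda}$, for dominant $\lambda$, extend to an embedding of $\C[Q^\vee]$ in $H_q$. For a character $\xi$ of $Q^\vee$, let $\pi_\xi$ be the induced module of dimension $|W_0|$. The eigenvalues of $\theta_\lambda$ on it are the numbers $\xi(v\lambda)$, $v\in W_0$. For $q>1$, a module is \emph{tempered} if for all dominant $\lambda$ the eigenvalues of $\theta_\lambda$ have absolute value at most one. This is Casselman's criterion.

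Let $m_i$ be the least positive integer such that $\gamma_i^{m_i}$ is a translation, and put $\lambda_i=m_i\nu_i$. Let $W_{0,i}$ be the stabilizer of $\lambda_i$ in $W_0$.

\begin{ncor}
\begin{enumerate}
\item For $q>1$, a finite-dimensional $H_q$-module $\pi$ is tempered if and only if $\Alt(\pi,u)$ has no pole in the disc $|u|<q^{-1/2}$.
\item For the principal series we have
\[
\Alt(\pi_\xi,u)=\prod_{i=1}^n\ \prod_{\mu\in W_0\lambda_i}\Big(1-(q^{1/2}u)^{m_id_i}\,\xi(\mu)\Big)^{-|W_{0,i}|/m_i}.
\]
\end{enumerate}
\end{ncor}

\begin{proof}
For each $k\ge1$ the elements $w_i^{km_i}$ and $x_{k\lambda_i}$ are straight and conjugate. By \S\ref{straight}, the operators $(q^{-d_i/2}T_{w_i})^{m_i}$ and $\theta_{\lambda_i}$ therefore have the same characteristic polynomial. The $\theta_{\lambda_i}$ commute, and the $\lambda_i$ span the dominant cone. So (1) follows from Theorem \ref{affine}.

On $\pi_\xi$, the eigenvalues of $q^{-d_i/2}T_{w_i}$ vary continuously with $q$. They are $m_i$-th roots of the numbers $\xi(v\lambda_i)$, so they are constant, and we may compute them at $q=1$. There $\pi_\xi$ is the representation of $W$ induced from the normal subgroup $Q^\vee$. The trace of $w_i^k$ is then $\sum_{v\in W_0}\xi(v\lambda_i)^{k/m_i}$ if $m_i$ divides $k$, and it is zero otherwise. This gives (2).
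\end{proof}

Part (1) is a Riemann hypothesis for the single function $\Alt$. Related criteria, stated in terms of translations, were obtained by Kamber \cite{kamber}.

\subsection{Proof of Theorem \ref{hyperbolic}}

\spoint
Let $W$ be word hyperbolic, let $g$ lie in a straight class $\cO$, and let $\cT$ be a stable tube. The centralizer of $g$ is virtually cyclic \cite[Ch.~III.$\Gamma$.3]{bh}. By Lemma \ref{stable}, the stabilizer $N$ of $\cT$ in it is torsion-free, hence infinite cyclic. So $N=\la\gamma\ra$ and $g=\gamma^k$ with $k\ge1$, and $e(\cO)=1/k$. The element $\gamma$ has the same tubes as $g$ and preserves $\cT$, so its class is straight.

Suppose that $g=v^j$ with $j\ge1$ and with $v$ in a straight class. A tube which is stable for $v$ is stable for $g$. After conjugating $v$ by $Z(g)$ we may thus assume that $v\in N$, so that $v$ is a positive power of $\gamma$. It follows that the class of $\gamma$ is primitive, and that $\cO$ is a power of exactly one primitive straight class, with exactly one exponent. Therefore
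\[
\log\zeta(\pi,u)=\sum_w\sum_{k\ge1}\frac{\tr(t_w^k)}{k}=-\sum_w\log\det(1-t_w),
\]
where $w$ runs over straight representatives of the primitive straight classes. \qed

\begin{thebibliography}{99}

\bibitem{bass} H. Bass, \emph{The Ihara--Selberg zeta function of a tree lattice}, Internat. J. Math. \textbf{3} (1992).

\bibitem{bkp} A. Braverman, D. Kazhdan and M. Patnaik, \emph{Iwahori--Hecke algebras for $p$-adic loop groups}, Invent. Math. \textbf{204} (2016).

\bibitem{bh} M. Bridson and A. Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem{brown} K. S. Brown, \emph{Cohomology of Groups}, Springer, 1982.

\bibitem{davis} M. W. Davis, \emph{The Geometry and Topology of Coxeter Groups}, Princeton Univ. Press, 2008.

\bibitem{dkm} A. Deitmar, M.-H. Kang and R. McCallum, \emph{Building lattices and zeta functions}, Adv. Geom. \textbf{20} (2020).

\bibitem{dl} J. Denef and F. Loeser, \emph{Regular elements and monodromy of discriminants of finite reflection groups}, Indag. Math. \textbf{6} (1995).

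\bibitem{dyer} M. Dyer, \emph{Reflection subgroups of Coxeter systems}, J. Algebra \textbf{135} (1990).

\bibitem{fried} D. Fried, \emph{Homological identities for closed orbits}, Invent. Math. \textbf{71} (1983).

\bibitem{gyoja} A. Gyoja, \emph{A generalized Poincar\'e series associated to a Hecke algebra of a finite or $p$-adic Chevalley group}, Japan. J. Math. \textbf{9} (1983).

\bibitem{hashimoto} K. Hashimoto, \emph{Zeta functions of finite graphs and representations of $p$-adic groups}, Adv. Stud. Pure Math. \textbf{15} (1989).

\bibitem{he} X. He, \emph{Geometric and homological properties of affine Deligne--Lusztig varieties}, Ann. of Math. \textbf{179} (2014).

\bibitem{henie} X. He and S. Nie, \emph{Minimal length elements of extended affine Weyl groups}, Compos. Math. \textbf{150} (2014).

\bibitem{hoffman} J. W. Hoffman, \emph{Remarks on the zeta function of a graph}, Discrete Contin. Dyn. Syst., suppl. (2003).

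\bibitem{ihara} Y. Ihara, \emph{On discrete subgroups of the two by two projective linear group over $\mathfrak p$-adic fields}, J. Math. Soc. Japan \textbf{18} (1966).

\bibitem{kamber} A. Kamber, \emph{$L_p$-expander complexes}, preprint, 2017.

\bibitem{kl} M.-H. Kang and W.-C. W. Li, \emph{Zeta functions of complexes arising from $\mathrm{PGL}(3)$}, Adv. Math. \textbf{256} (2014).

\bibitem{km} M.-H. Kang and R. McCallum, \emph{Twisted Poincar\'e series and zeta functions on finite quotients of buildings}, J. Algebraic Combin. \textbf{49} (2019).

\bibitem{lusztig} G. Lusztig, \emph{Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. \textbf{2} (1989).

\bibitem{marquis} T. Marquis, \emph{Cyclically reduced elements in Coxeter groups}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{54} (2021).

\bibitem{schapira} P. Schapira, \emph{Operations on constructible functions}, J. Pure Appl. Algebra \textbf{72} (1991).

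\bibitem{steinberg} R. Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. \textbf{80} (1968).

\bibitem{varchenko} A. Varchenko, \emph{Bilinear form of real configuration of hyperplanes}, Adv. Math. \textbf{97} (1993).

\bibitem{zagier} D. Zagier, \emph{Realizability of a model in infinite statistics}, Comm. Math. Phys. \textbf{147} (1992).

\end{thebibliography}

\end{document}
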